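\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\conj}[1]{\quad\textnormal{ #1 }\quad}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theoremun}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}[subsection]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[First Occurrences in Characteristic Two]{First Occurrences in Polynomial Algebras of Characteristic Two}
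\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first occurrence problem asks for the lowest degree in which a given
simple module of a finite general linear group is a composition factor of
the polynomial algebra. Its solution over the field with two elements is
classical. We solve the problem over every finite field of characteristic
two, in every rank, and also for the special linear, unitary and symplectic
groups. This determines the connectivity of the associated stable summands
of classifying spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{introsec}

The group $\GL_n(q)$ acts on the polynomial algebra $\FF_q[z_1,\ldots,z_n]$
by linear substitutions. Each of its simple modules $L(\la)$ is a
composition factor in some degree. The \emph{first occurrence problem} is to
find the lowest such degree $d(\la)$. The answer cannot be read off from a
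character table, because the characters of the modules $L(\la)$ are not
explicitly known.

The problem has its origin in algebraic topology. Simple modules label
stable summands of classifying spaces of elementary abelian groups, and first
occurrences give the dimensions of their bottom cells. They also give
generators of the polynomial algebra as a module over the Steenrod algebra,
see \cite{MitchellPriddy, HarrisKuhn, Wood}.

When $q=2$ the answer is
\begin{equation}\label{ckeq}
d(\la) = \sum_r \left(2^{\la_r}-1\right),
\end{equation}
see Carlisle and Kuhn \cite{CarlisleKuhn} and Franjou and Schwartz
\cite{FranjouSchwartz}. Over other fields the results known to us concern
small ranks or special modules. For prime fields, ranks two and three are
studied in \cite{Glover, DotyWalker} and a special class of partitions is
treated in \cite{CarlisleKuhn, MinhWalker}. For arbitrary $q$, Kuhn and
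Mitchell treat the Steinberg module \cite{KuhnMitchell}, and Wan and Wang
treat a family of modules near to it \cite{WanWang}. The first occurrence as
a submodule is a different problem, which was solved by Minh and Tri
\cite{MinhTri}.

The purpose of this paper is to solve the first occurrence problem for all
$n$, all $\la$ and all even $q$. The simple modules are labelled by
partitions $\la=(\la_1,\ldots,\la_n)$ whose differences
$a_b=\la_b-\la_{b+1}$ satisfy $a_b\leq q-1$ for $b<n$ and $a_n=\la_n\leq q-2$.

\begin{theoremun}
Let $q$ be a power of two. Then $d(\la)$ is the minimum of
$$x_1+2x_2+\cdots+nx_n$$
over all non-negative integers $x_1,\ldots,x_n$ such that
\begin{enumerate}
\item no two of the $x_b$ have a binary digit $1$ in the same position,
\item $x_b\equiv a_b \pmod{q-1}$, and $x_b=0$ if and only if $a_b=0$.
\end{enumerate}
\end{theoremun}

The same formula holds for $\SL_n(q)$, $\SU_n(q)$ and $\Sp_{2n}(q)$ after an
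adjustment of the second condition, see Theorem \ref{mainthm}.

One might expect to obtain $d(\la)$ by applying the construction behind
\eqref{ckeq} to each factor in the Steinberg tensor product decomposition of
$L(\la)$. This fails already for $\SL_3(4)$, and the true degree can be close
to the square root of the expected one. Its order of magnitude has a closed
form. Let $\sigma$ be the cyclic rotation of binary words of length $e$,
where $q=2^e$.

\begin{theoremun}
If $L(\la)$ is not trivial then $q^{m-1}\leq d(\la)<nq^m$, where
$$m=\max_{0\leq j<e}\left\lceil\frac{\sigma^j(a_1)+\cdots+\sigma^j(a_n)}{q-1}\right\rceil .$$
Moreover, $m$ is the least integer for which $L(\la)$ is a composition factor
of the permutation module on $m$-tuples of vectors in $\FF_q^n$.
\end{theoremun}

Both results are deduced from a theorem about products of Frobenius twists of
exterior algebras, which holds in every characteristic. We do not solve the
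first occurrence problem for odd $q$. In that case we obtain a lower bound
and a sufficient condition for it to be attained.

Section \ref{simplesec} reviews the simple modules of the groups under
consideration. First occurrences in exterior algebras are determined in
Section \ref{extsec}, and the two theorems above are derived in Section
\ref{polysec}. Section \ref{topsec} gives the application to classifying
spaces and Section \ref{oddsec} discusses odd characteristic. The longer
arguments are collected in Section \ref{proofsec}.

\section{Simple Modules}\label{simplesec}

This section fixes notation and states the results from representation theory
on which we rely. For background see \cite{Steinberg, Jantzen}, and for the
general linear group see also \cite{Herzig}.

Throughout, $q=p^e$ is a power of a prime $p$ and all modules are taken over
an algebraic closure $k$ of $\FF_q$. We work with a finite group $G$ inside
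an algebraic group $\bG$. Either $G$ is one of $\GL_n(q)$, $\SL_n(q)$,
$\SU_n(q)$ and $\bG=\GL_n$, or $G=\Sp_{2n}(q)$ and $\bG=\Sp_{2n}$. We assume
that $n\geq 2$, and that $n\geq 3$ in the unitary case. The natural module of
$\bG$ is denoted by $V$. A composition factor of a $\bG$ module is called a
\emph{$\bG$-factor}, and a composition factor of its restriction to $G$ is
called a \emph{$G$-factor}.

\subsection{Algebraic Groups}\label{algsec}

All partitions have at most $n$ rows. For $0\leq b\leq n$, let $\om_b=(1^b)$
be the column of height $b$, so that $\om_0=0$. Partitions are added row by
row, and each one has a unique expression
$$\nu=x_1\om_1+\cdots+x_n\om_n \conj{with} |\nu|=x_1+2x_2+\cdots+nx_n.$$
We call $x_b=\nu_b-\nu_{b+1}$ the \emph{coordinates} of $\nu$. The partition
is \emph{$l$-restricted} when all $n$ coordinates are less than $l$.

Let $L(\nu)$ be the simple $\bG$ module of highest weight $\nu$. The exterior
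power $\Lambda^b=\Lambda^b(V)$ has highest weight $\om_b$ when
$0\leq b\leq n$. Highest weights add under tensor products, and a module with
highest weight $\nu$ has $L(\nu)$ as a $\bG$-factor. The $t$th Frobenius
twist of a module $M$ is written $M^{(t)}$. Its weights are those of $M$
multiplied by $p^t$.

\begin{theorem}{(\cite{Steinberg})}\label{tensorthm}
If $\nu^0,\ldots,\nu^s$ are $p$-restricted partitions then
$$L(\nu^0+p\nu^1+\cdots+p^s\nu^s)\cong L(\nu^0)\otimes L(\nu^1)^{(1)}\otimes\cdots\otimes L(\nu^s)^{(s)}.$$
\end{theorem}

\subsection{Finite Groups}\label{finsec}

Restriction to $G$ is governed by an equivalence relation on partitions. For
non-negative integers we write $x\approx y \pmod l$ when either $x=y=0$, or
$x$ and $y$ are both positive and congruent modulo $l$.

\begin{definition}{($\nu\sim\mu$)}\label{simdef}
Two partitions $\nu$ and $\mu$, with coordinates $x_b$ and $y_b$, are
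\emph{equivalent} when the condition corresponding to $G$ holds.
\begin{enumerate}
\item For $\SL_n(q)$: $x_b\approx y_b \pmod{q-1}$ for all $b<n$.
\item For $\GL_n(q)$: condition (1) and $x_n\equiv y_n\pmod{q-1}$.
\item For $\Sp_{2n}(q)$: $x_b\approx y_b\pmod{q-1}$ for all $b\leq n$.
\item For $\SU_n(q)$: $x_b+qx_{n-b}\approx y_b+qy_{n-b}\pmod{q^2-1}$ for all $b<n$.
\end{enumerate}
\end{definition}

In these terms the classification of simple modules reads as follows.

\begin{theorem}{(\cite{Steinberg, Herzig})}\label{resthm}
The simple $G$ modules are the restrictions of the modules $L(\la)$ with
$\la$ a $q$-restricted partition. Two $q$-restricted partitions give
isomorphic $G$ modules if and only if they are equivalent.
\end{theorem}

\begin{notation}
Set $b^*=n-b$ in the unitary case and $b^*=b$ in the other cases. If
$\nu=\sum x_b\om_b$ then $\nu^*=\sum x_b\om_{b^*}$. The letter $\la$ always
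denotes a $q$-restricted partition.
\end{notation}

Raising matrix entries to the $q$th power is the inverse transpose on
$\SU_n(q)$ and the identity on the other groups. So there are isomorphisms of
$G$ modules,
\begin{equation}\label{twisteq}
(\Lambda^b)^{(e)}\cong\Lambda^{b^*}\conj{and} L(\nu)^{(e)}\cong L(\nu^*).
\end{equation}
Definition \ref{simdef} shows that $\sim$ is compatible with addition and that
\begin{equation}\label{simeq}
q\om_b\sim\om_{b^*}\conj{for} 0\leq b\leq n.
\end{equation}

The restriction of $L(\nu)$ is usually not simple when $\nu$ is not
$q$-restricted, but one of its factors is easy to identify.

\begin{lemma}\label{leadlemma}
If $\nu\sim\la$ then $L(\la)$ is a $G$-factor of $L(\nu)$.
\end{lemma}
\begin{proof}
We use induction on the first row $\nu_1$. Write $\nu=\alpha+q\beta$ where
$\alpha$ is $q$-restricted. If $\beta=0$ then Theorem \ref{resthm} applies.
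Otherwise, Theorem \ref{tensorthm} and \eqref{twisteq} show that $L(\nu)\cong
L(\alpha)\otimes L(\beta^*)$ as $G$ modules. The right hand side has the
$\bG$-factor $L(\alpha+\beta^*)$. The partition $\alpha+\beta^*$ is
equivalent to $\nu$ by \eqref{simeq}, and its first row is shorter.
\end{proof}

\section{Exterior Algebras}\label{extsec}

Here we determine first occurrences in tensor products of twisted exterior
algebras. The prime $p$ is arbitrary.

Lemma \ref{leadlemma} supplies one $G$-factor of a product of twisted
exterior powers, the one determined by its highest weight. We show that each
of the other factors arises in this way from a product whose degree is no
larger. The argument is an induction in which the degrees of the generators
change, so these degrees must be allowed to be arbitrary.

The untwisted case is a weighted form of the usual dominance inequality for
products of exterior powers, which also underlies \eqref{ckeq}.

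\begin{lemma}\label{taillemma}
Let $b_1,\ldots,b_m\in\{0,\ldots,n\}$ and let $c_1,\ldots,c_m$ be integers,
which are non-negative in the symplectic case. If $L(\nu)$ is a $\bG$-factor
of $\Lambda^{b_1}\otimes\cdots\otimes\Lambda^{b_m}$ then there are
$b'_1,\ldots,b'_m\in\{0,\ldots,n\}$ such that
$$\sum_i\om_{b'_i}=\nu\conj{and}\sum_i c_ib'_i\leq\sum_i c_ib_i.$$
\end{lemma}

The proof is in Section \ref{tailproof}. Negative values of $c_i$ are needed
for the unitary groups. The main step of the paper is the corresponding
statement for the finite group.

\begin{proposition}\label{keyprop}
Let $b_i$ and $c_i$ be as in Lemma \ref{taillemma} and let $t_1,\ldots,t_m$
be non-negative integers. If $L(\la)$ is a $G$-factor of
$$(\Lambda^{b_1})^{(t_1)}\otimes\cdots\otimes(\Lambda^{b_m})^{(t_m)}$$
then there are $b'_1,\ldots,b'_m\in\{0,\ldots,n\}$ such that
$$\sum_i p^{t_i}\om_{b'_i}\sim\la\conj{and}\sum_i c_ib'_i\leq\sum_i c_ib_i.$$
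\end{proposition}

The proof is in Section \ref{keyproof}.

\begin{definition}{(First occurrence)}
The \emph{first occurrence} of $L(\la)$ in a graded $G$ module
$\bigoplus_{d\geq 0}M^d$ is the least $d$ for which $L(\la)$ is a composition
factor of $M^d$. It is infinite when there is no such $d$.
\end{definition}

\begin{theorem}\label{extthm}
Let $t_i\geq 0$ and $c_i\geq 1$ be integers indexed by a set $I$, such that
$c_i$ takes each value finitely often. Give the algebra
$$E=\bigotimes_{i\in I}\Lambda\big(V^{(t_i)}\big)$$
the grading in which the generators of the $i$th factor have degree $c_i$.
Then the first occurrence of $L(\la)$ in $E$ is
$$\min\Big\{\sum_i c_ib_i \;:\; \sum_i p^{t_i}\om_{b_i}\sim\la\Big\},$$
where $0\leq b_i\leq n$ and all but finitely many $b_i$ are zero.
\end{theorem}
\begin{proof}
The algebra $E$ is the direct sum of the modules
$\bigotimes_i(\Lambda^{b_i})^{(t_i)}$, which lie in degrees $\sum c_ib_i$.
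When all $b_i\leq n$, this module has the $\bG$-factor
$L(\sum p^{t_i}\om_{b_i})$. By Lemma \ref{leadlemma} the first occurrence is
at most the stated minimum.

Conversely, suppose that $L(\la)$ is a $G$-factor of one of these summands.
In the symplectic case $\Lambda^b\cong\Lambda^{2n-b}$, so we can arrange that
all $b_i\leq n$ without raising the degree. Proposition \ref{keyprop} now
shows that the minimum is at most the degree of the summand.
\end{proof}

\section{Polynomial Algebras}\label{polysec}

We now turn to the polynomial algebra $S(V)$, and write $d(\la)$ for the
first occurrence of $L(\la)$ in it. Except in the next definition, we assume
throughout this section that $p=2$.

\begin{definition}{(Carry-free partitions)}\label{cfdef}
A partition is \emph{carry-free} when no carries occur in the base $p$
addition of its coordinates $x_1+\cdots+x_n$.
\end{definition}

For $p=2$ the carry-free partitions are the finite sums
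$\sum_{i\geq 0}2^i\om_{b_i}$ with $0\leq b_i\leq n$.

\begin{theorem}\label{mainthm}
Let $q$ be a power of two and let $G$ be $\GL_n(q)$, $\SL_n(q)$, $\SU_n(q)$
or $\Sp_{2n}(q)$. Then for every simple $G$ module $L(\la)$,
$$d(\la)=\min\{\,|\nu| : \nu \textnormal{ is carry-free and } \nu\sim\la\,\}.$$
\end{theorem}
\begin{proof}
Apply the identity
$$\frac{1}{1-z}=\prod_{i\geq 0}\big(1+z^{2^i}\big)$$
to each weight of $V$. It shows that $S(V)$ has the same graded formal
character as $\bigotimes_{i\geq 0}\Lambda(V^{(i)})$, with $V^{(i)}$ in degree
$2^i$. So the two algebras have the same $\bG$-factors in each degree, and
hence the same $G$-factors. (This description of the factors of $S(V)$ is
well known, see \cite{Doty}.) The result is the case $t_i=i$, $c_i=2^i$ of
Theorem \ref{extthm}.
\end{proof}

Suppose that $G=\GL_n(q)$ and $a_n\leq q-2$. If $a_n>0$ then the congruence
forces $x_n>0$, and if $a_n=0$ then a minimal solution has $x_n=0$. This
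gives the first theorem of the introduction.

\subsection{Explicit Computations}\label{compsec}

For the rest of Section \ref{polysec} we exclude the unitary groups. Theorem
\ref{mainthm} can then be written in a form which resembles \eqref{ckeq}.

\begin{corollary}\label{spikecor}
The first occurrence $d(\la)$ is the minimum of
\begin{equation}\label{spikeeq}
\sum_{j=0}^{e-1}2^j\sum_{r=1}^n\frac{q^{\mu^j_r}-1}{q-1}
\end{equation}
over all partitions $\mu^0,\ldots,\mu^{e-1}$ such that $\sum_j2^j\mu^j\sim\la$.
\end{corollary}
\begin{proof}
Given $\nu=\sum_i2^i\om_{b_i}$, set $\mu^j=\sum_{s\geq 0}\om_{b_{j+se}}$. Then
$\nu\sim\sum_j2^j\mu^j$ by \eqref{simeq}, and
$$|\nu|=\sum_{j=0}^{e-1}2^j\sum_{s\geq 0}q^sb_{j+se}.$$
Every tuple of partitions arises in this way. When $\mu^j$ is fixed, the
inner sum is least if the heights $b_{j+se}$ weakly decrease with $s$. In
that case the $r$th row of $\mu^j$ contributes $1+q+\cdots+q^{\mu^j_r-1}$.
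\end{proof}

For $q=2$ this recovers \eqref{ckeq}. For general $q$, one admissible choice
of the $\mu^j$ is given by the $2$-restricted partitions $\la^j$ with
$\la=\sum2^j\la^j$. Let $d_0(\la)$ be the resulting value of
\eqref{spikeeq}. It need not be the minimum.

\begin{example}
Let $G=\SL_3(4)$. The first occurrences of the sixteen simple modules
$L(a_1\om_1+a_2\om_2)$ are listed below.
\[
\begin{array}{c|cccc}
 & a_1=0 & a_1=1 & a_1=2 & a_1=3\\ \hline
a_2=0 & 0 & 1 & 2 & 3\\
a_2=1 & 2 & 6 & 4 & 8\\
a_2=2 & 4 & 5 & 9 & 13\\
a_2=3 & 6 & 10 & 14 & 18
\end{array}
\]
For $a_1=a_2=2$ the value $d_0(\la)=12$ comes from $(x_1,x_2)=(8,2)$, while
the minimum $d(\la)=9$ comes from $(x_1,x_2)=(5,2)$.
\end{example}

\begin{remark}
For fixed $q$, Corollary \ref{spikecor} computes $d(\la)$ in time polynomial
in $n$. The solution $x_b=a_bq^{n-b}$ gives $d(\la)<nq^n\leq q^{2n}$, so that
$\mu^j_r\leq 2n$ at a minimum. The function \eqref{spikeeq} is a sum over
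rows and the constraints relate only consecutive rows. The minimum is
therefore the length of a shortest path through $n$ layers of $(2n+1)^e$
vertices.
\end{remark}

\subsection{The Order of Magnitude}\label{growthsec}

Let $a_b$ be the coordinates of $\la$. Without changing the $G$ module
$L(\la)$, we may assume that $a_n\leq q-2$ for $\GL_n(q)$ and that $a_n=0$
for $\SL_n(q)$. Let $\sigma$ be the permutation of $\{0,\ldots,q-1\}$ which
rotates the $e$ binary digits one place to the left, and set
$$m(\la)=\max_{0\leq j<e}\left\lceil\frac{1}{q-1}\sum_{b=1}^n\sigma^j(a_b)\right\rceil.$$

\begin{proposition}\label{digitprop}
Let $m\geq 0$. There is a carry-free partition $\nu\sim\la$ with all
coordinates less than $q^m$ if and only if $m\geq m(\la)$.
\end{proposition}

The proof is in Section \ref{digitproof}.

\begin{theorem}\label{growththm}
If $L(\la)$ is not trivial then
$$q^{m(\la)-1}\leq d(\la)\leq n\big(q^{m(\la)}-1\big).$$
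Let $N=\dim V$. Then $L(\la)$ is a composition factor of the permutation
module on $(\FF_q^N)^m$ if and only if $m\geq m(\la)$.
\end{theorem}
\begin{proof}
By Proposition \ref{digitprop}, every carry-free $\nu\sim\la$ has a
coordinate which is at least $q^{m(\la)-1}$, and one such $\nu$ has all
coordinates less than $q^{m(\la)}$. Since there are no carries, the sum of the
latter coordinates is also less than $q^{m(\la)}$. The inequalities now
follow from Theorem \ref{mainthm}.

Filter the functions on $\FF_q^N$ by polynomial degree. The associated graded
module is the quotient of $S(V^*)$ by the $q$th powers of the variables, and
its dual has the same formal character as $\bigotimes_{j<e}\Lambda(V^{(j)})$.
Because $V^{(e)}\cong V$ as $G$ modules, the permutation module on
$(\FF_q^N)^m$ has the same composition factors as
$\bigotimes_{i<em}\Lambda(V^{(i)})$. Theorem \ref{extthm} and Proposition
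\ref{digitprop} complete the proof.
\end{proof}

\begin{example}
Let $G=\SL_n(q)$ and $\la=(n-1,n-2,\ldots,1)$. Then
$$d_0(\la)\geq q^{n-2}\conj{and} m(\la)=\left\lceil\frac{q(n-1)}{2(q-1)}\right\rceil.$$
So for every even $q\geq 4$ the ratio $d_0(\la)/d(\la)$ grows exponentially
with $n$.
\end{example}

\section{Relation to Classifying Spaces}\label{topsec}

In this section $q=2^e$ and $G=\GL_n(q)$. Let $A$ be the additive group of
the dual of $\FF_q^n$. We apply Theorem \ref{extthm} to the stable splitting
of $BA$ given by the action of $G$.

A simple $\FF_2[G]$ module $D$ determines a primitive idempotent
$\varepsilon\in\FF_2[G]$ up to conjugacy. A lift of $\varepsilon$ to the
$2$-adic group ring splits off a summand $X_D$ of the $2$-completed
suspension spectrum of $BA_+$, whose cohomology is
$\varepsilon H^*(BA;\FF_2)$, see \cite{MitchellPriddy, HarrisKuhn}. The
bottom cell of $X_D$ thus lies in the lowest degree in which $D$ is a
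composition factor of $H^*(BA;\FF_2)$.

\begin{theorem}\label{topthm}
Let $L(\la)$ be any simple summand of $D\otimes_{\FF_2}k$. Then the dimension
of the bottom cell of $X_D$ is the minimum of
$$\sum_{j=0}^{e-1}\sum_{r=1}^n\big(2^{\mu^j_r}-1\big)$$
over all partitions $\mu^0,\ldots,\mu^{e-1}$ such that $\sum_j2^j\mu^j\sim\la$.
\end{theorem}
\begin{proof}
The module $D$ is a composition factor of an $\FF_2[G]$ module $M$ if and
only if $L(\la)$ is a composition factor of $M\otimes_{\FF_2}k$. The ring
$H^*(BA;k)$ is the symmetric algebra on
$$\Hom_{\FF_2}(A,k)\cong V\oplus V^{(1)}\oplus\cdots\oplus V^{(e-1)}.$$
As in Theorem \ref{mainthm}, it has the same $G$-factors in each degree as
the product of the algebras $\Lambda(V^{(s+j)})$ for $s\geq 0$ and
$0\leq j<e$, with generators in degree $2^s$. Reduce the twists modulo $e$.
Then for each $j$ there is exactly one copy of $\Lambda(V^{(j)})$ generated in
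each of the degrees $1,2,4,\ldots$. Apply Theorem \ref{extthm}, and for each
$j$ arrange the heights in decreasing order as in Corollary \ref{spikecor}.
\end{proof}

Steenrod operations commute with $G$. So the dimension in Theorem
\ref{topthm} is also the first degree in which $D$ occurs among the
indecomposables of $H^*(BA;\FF_2)$ over the Steenrod algebra.

\section{Odd Characteristic}\label{oddsec}

When $p$ is odd, the exterior algebra in the proof of Theorem \ref{mainthm}
must be replaced by the truncated polynomial algebra
$T=S(V)/(v^p : v\in V)$. One inequality survives this change.

\begin{proposition}\label{oddprop}
For every prime $p$,
$$d(\la)\geq\min\{\,|\nu| : \nu\textnormal{ is carry-free and }\nu\sim\la\,\}.$$
Equality holds if the minimum is attained by a partition $\sum_ip^i\tau^i$ in
which each $\tau^i$ has the form $(p-1,\ldots,p-1,r)$ with $0\leq r\leq p-1$.
\end{proposition}

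The proof is in Section \ref{oddproof}. Partitions of this form are the ones
used over prime fields in \cite{CarlisleKuhn, MinhWalker}. The inequality can
be strict. For the determinant of $\GL_2(p)$ the minimum is $2$, but $S^2(V)$
is simple of dimension three when $p$ is odd.

\section{Proofs}\label{proofsec}

We now give the arguments which were postponed above. Each one uses the
notation of the corresponding statement.

\subsection{Proof of Lemma \ref{taillemma}}\label{tailproof}

\begin{proof}
Order the factors so that $c_1\leq\cdots\leq c_m$. A weight of $\Lambda^b$ is
a vector in $\{-1,0,1\}^n$ with at most $b$ non-zero entries. When
$\bG=\GL_n$ it has exactly $b$ non-zero entries, all equal to $1$.

Since $\nu$ is a weight of the tensor product, we have
$\nu=\gamma_1+\cdots+\gamma_m$ where $\gamma_i$ is a weight of
$\Lambda^{b_i}$. In particular, $\nu$ is a partition with $\nu_1\leq m$. Let
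$b'_i$ be the height of its $i$th column, so that
$\nu=\om_{b'_1}+\cdots+\om_{b'_m}$.

Fix $1\leq s\leq m$. The weights $\gamma_1,\ldots,\gamma_{s-1}$ contribute at
most $s-1$ to each row. Therefore
$$\max(\nu_r-s+1,0)\leq\#\{\,i\geq s : \textnormal{the $r$th entry of $\gamma_i$ is $1$}\,\}.$$
The sum of the left hand side over $r$ is $\sum_{i\geq s}b'_i$, and the sum of
the right hand side is at most $\sum_{i\geq s}b_i$. So the numbers
$D_s=\sum_{i\geq s}(b_i-b'_i)$ are non-negative. Summation by parts gives
$$\sum_{i=1}^mc_i(b_i-b'_i)=c_1D_1+\sum_{s=2}^m(c_s-c_{s-1})D_s.$$
If $\bG=\GL_n$ then $D_1=0$, and if $\bG=\Sp_{2n}$ then $c_1\geq 0$. In both
cases every term on the right is non-negative.
\end{proof}

\subsection{Proof of Proposition \ref{keyprop}}\label{keyproof}

We apply Lemma \ref{taillemma} to one twist at a time. Either the result is a
simple $G$ module, or $p$ of the tensor factors can be merged into a single
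factor with the next twist.

\begin{proof}
The proof is by induction on $m$, for all choices of the triples
$(t_i,b_i,c_i)$. The case $m=0$ follows from Theorem \ref{resthm}.

We first reduce to the case in which all $t_i<e$. Set $c^*=-c$ in the unitary
case and $c^*=c$ otherwise. If $t_i\geq e$, replace the $i$th triple by
$(t_i-e,b_i^*,c_i^*)$. By \eqref{twisteq} the $G$ module is unchanged. For any
height $h$ we have
$$p^{t_i}\om_{h^*}\sim p^{t_i-e}\om_h\conj{and} c_i(h^*-b_i)=c_i^*(h-b_i^*).$$
So a solution for the new triples with $i$th height $h$ gives a solution for
the old triples with $i$th height $h^*$. After finitely many such
replacements, all $t_i<e$.

For $0\leq j<e$, let $I_j=\{i : t_i=j\}$ and
$M_j=\bigotimes_{i\in I_j}\Lambda^{b_i}$. By assumption $L(\la)$ is a
$G$-factor of $\bigotimes_jM_j^{(j)}$. Taking a composition series of each
$\bG$ module $M_j$, we find $\bG$-factors $L(\nu^j)$ of $M_j$ such that
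$L(\la)$ is a $G$-factor of
\begin{equation}\label{prodeq}
L(\nu^0)\otimes L(\nu^1)^{(1)}\otimes\cdots\otimes L(\nu^{e-1})^{(e-1)}.
\end{equation}
Lemma \ref{taillemma}, applied to each $M_j$, provides heights
$h_1,\ldots,h_m$ with
\begin{equation}\label{heighteq}
\nu^j=\sum_{i\in I_j}\om_{h_i}\conj{and}\sum_ic_ih_i\leq\sum_ic_ib_i.
\end{equation}

Suppose first that every $\nu^j$ is $p$-restricted. Then the partition
$$\nu=\sum_jp^j\nu^j=\sum_ip^{t_i}\om_{h_i}$$
is $q$-restricted, and \eqref{prodeq} is $L(\nu)$ by Theorem
\ref{tensorthm}. By Theorem \ref{resthm} this module is simple for $G$, so it
is isomorphic to $L(\la)$ and $\nu\sim\la$. We take $b'_i=h_i$.

Suppose now that some $\nu^j$ is not $p$-restricted. Then there is a subset
$J\subset I_j$ with $p$ elements on which $h_i$ has a constant value $h$. The
$\bG$ module
$$(\Lambda^h)^{(1)}\otimes\bigotimes_{i\in I_j\setminus J}\Lambda^{h_i}$$
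has highest weight $\nu^j$, so it has $L(\nu^j)$ as a $\bG$-factor. For
$l\neq j$, the module $\bigotimes_{i\in I_l}\Lambda^{h_i}$ has $L(\nu^l)$ as a
$\bG$-factor for the same reason. It follows that \eqref{prodeq} is a
subquotient of
\begin{equation}\label{mergeeq}
(\Lambda^h)^{(j+1)}\otimes\bigotimes_{i\notin J}(\Lambda^{h_i})^{(t_i)},
\end{equation}
and so $L(\la)$ is a $G$-factor of \eqref{mergeeq}.

The product \eqref{mergeeq} has $m-p+1<m$ factors. Attach the integer
$c=\sum_{i\in J}c_i$ to the first one and $c_i$ to the others. By induction
there are heights $h'$ and $b'_i$, for $i\notin J$, such that
$$p^{j+1}\om_{h'}+\sum_{i\notin J}p^{t_i}\om_{b'_i}\sim\la
\conj{and}
ch'+\sum_{i\notin J}c_ib'_i\leq ch+\sum_{i\notin J}c_ih_i.$$
Set $b'_i=h'$ for $i\in J$. Since $p^{j+1}=\sum_{i\in J}p^{t_i}$, the first
relation becomes $\sum_ip^{t_i}\om_{b'_i}\sim\la$. The second becomes
$\sum_ic_ib'_i\leq\sum_ic_ih_i$, and \eqref{heighteq} finishes the induction.
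\end{proof}

\subsection{Proof of Proposition \ref{digitprop}}\label{digitproof}

We use the facts that $\sigma(y)\equiv 2y\pmod{q-1}$ and that $\sigma(y)=0$
only when $y=0$.

\begin{proof}
Suppose that $\nu$ exists, and write its coordinates in base $q$ as
$x_b=\sum_{s<m}q^sy_{b,s}$. Fix $j$ and set $z_b=\sum_s\sigma^j(y_{b,s})$. If
$a_b>0$ then, by our normalization of $a_n$, the number $x_b$ is positive and
congruent to $a_b$ modulo $q-1$. So $z_b$ is positive and congruent to
$\sigma^j(a_b)$. As $\sigma^j(a_b)\leq q-1$, it follows that
$z_b\geq\sigma^j(a_b)$, and this also holds when $a_b=0$.

For each $s$ the numbers $\sigma^j(y_{1,s}),\ldots,\sigma^j(y_{n,s})$ have
disjoint binary digits, so their sum is at most $q-1$. Hence
\begin{equation}\label{roteq}
\sum_b\sigma^j(a_b)\leq m(q-1)\conj{for all} j,
\end{equation}
which says that $m\geq m(\la)$.

Conversely, assume \eqref{roteq}. For $j\in\ZZ/e$, let $N_j$ be the number of
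indices $b$ for which the $j$th binary digit of $a_b$ is $1$. Since
$\sum_b\sigma^l(a_b)=\sum_{i<e}2^iN_{i-l}$, the rational numbers
$$\theta_j=\frac{1}{q-1}\sum_{i=0}^{e-1}2^i\,(m-N_{j+1+i})$$
are non-negative. They satisfy $2\theta_j=m-N_j+\theta_{j-1}$. Because
$2\lfloor\theta_j\rfloor\leq\lfloor2\theta_j\rfloor$, their integer parts
$u_j=\lfloor\theta_j\rfloor$ satisfy
\begin{equation}\label{carryeq}
N_j+2u_j\leq m+u_{j-1}\conj{for all} j\in\ZZ/e.
\end{equation}
These inequalities remain true when $\min_ju_j$ is subtracted from every
$u_j$. So we may assume that $u_{j_0}=0$ for some $j_0$.

We now distribute the powers $2^i$, $0\leq i<em$, in stages
$j=j_0+1,\ldots,j_0+e$. At stage $j$ we have the $m$ powers $2^i$ with
$i\equiv j\pmod e$, together with $u_{j-1}$ numbers handed on by the previous
stage. Nothing is handed to the first stage. All of these numbers are
positive and congruent to $2^j$ modulo $q-1$. Give one of them to each of the
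$N_j$ indices $b$ for which the $j$th digit of $a_b$ is $1$. By
\eqref{carryeq} at least $2u_j$ numbers remain. Form $u_j$ disjoint pairs from
them and hand the sum of each pair to the next stage.

Let $x_b$ be the sum of the numbers given to $b$. No power of two is used
twice, so $\nu=\sum x_b\om_b$ is carry-free and $x_b<q^m$. By construction
$x_b\approx a_b\pmod{q-1}$ for every $b$, and so $\nu\sim\la$.
\end{proof}

\subsection{Proof of Proposition \ref{oddprop}}\label{oddproof}

\begin{proof}
Expanding exponents in base $p$ shows that $S^d(V)$ has the same formal
character as the direct sum of the modules
\begin{equation}\label{trunceq}
\bigotimes_{i\geq 0}(T^{d_i})^{(i)}\conj{where}\sum_ip^id_i=d.
\end{equation}
If $L(\mu)$ is a $\bG$-factor of $T^{d_i}$ then $\mu_1\leq p-1$ and
$|\mu|\leq d_i$. So $L(\mu)$ is a $\bG$-factor of a product of $p-1$ exterior
powers whose heights, the column heights of $\mu$, add up to at most $d_i$.
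It follows that $d(\la)$ is at least the first occurrence of $L(\la)$ in
$\bigotimes_{i\geq 0}\Lambda(V^{(i)})^{\otimes(p-1)}$, with $V^{(i)}$ in
degree $p^i$. By Theorem \ref{extthm} this is the stated minimum.

Suppose that the minimum is attained by $\nu=\sum_ip^i\tau^i$ as in the
statement. Then $\tau^i$ is the highest weight of $T^{d_i}$ for
$d_i=|\tau^i|$. Thus $L(\nu)$ is a $\bG$-factor of \eqref{trunceq} with
$d=|\nu|$, and Lemma \ref{leadlemma} gives $d(\la)\leq|\nu|$.
\end{proof}

\begin{thebibliography}{Woo98}

\bibitem[CK89]{CarlisleKuhn}
D.~Carlisle and N.~J. Kuhn, \emph{Subalgebras of the Steenrod algebra and the
action of matrices on truncated polynomial algebras}, J. Algebra \textbf{121}
(1989), 370--387.

\bibitem[Dot85]{Doty}
S.~R. Doty, \emph{The submodule structure of certain Weyl modules for groups
of type $A_n$}, J. Algebra \textbf{95} (1985), 373--383.

\bibitem[DW92]{DotyWalker}
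S.~Doty and G.~Walker, \emph{The composition factors of
$\FF_p[x_1,x_2,x_3]$ as a $\GL(3,p)$-module}, J. Algebra \textbf{147} (1992),
411--441.

\bibitem[FS90]{FranjouSchwartz}
V.~Franjou and L.~Schwartz, \emph{Reduced unstable $A$-modules and the modular
representation theory of the symmetric groups}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{23} (1990), 593--624.

\bibitem[Glo78]{Glover}
D.~J. Glover, \emph{A study of certain modular representations}, J. Algebra
\textbf{51} (1978), 425--475.

\bibitem[Her09]{Herzig}
F.~Herzig, \emph{The weight in a Serre-type conjecture for tame
$n$-dimensional Galois representations}, Duke Math. J. \textbf{149} (2009),
37--116.

\bibitem[HK88]{HarrisKuhn}
J.~C. Harris and N.~J. Kuhn, \emph{Stable decompositions of classifying spaces
of finite abelian $p$-groups}, Math. Proc. Cambridge Philos. Soc.
\textbf{103} (1988), 427--449.

\bibitem[Jan03]{Jantzen}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second edition,
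American Mathematical Society, 2003.

\bibitem[KM86]{KuhnMitchell}
N.~J. Kuhn and S.~A. Mitchell, \emph{The multiplicity of the Steinberg
representation of $\GL_n\FF_q$ in the symmetric algebra}, Proc. Amer. Math.
Soc. \textbf{96} (1986), 1--6.

\bibitem[MP83]{MitchellPriddy}
S.~A. Mitchell and S.~B. Priddy, \emph{Stable splittings derived from the
Steinberg module}, Topology \textbf{22} (1983), 285--298.

\bibitem[MT00]{MinhTri}
P.~A. Minh and T.~T. Tri, \emph{The first occurrence for the irreducible
modules of general linear groups in the polynomial algebra}, Proc. Amer.
Math. Soc. \textbf{128} (2000), 401--405.

\bibitem[MW02]{MinhWalker}
P.~A. Minh and G.~Walker, \emph{Linking first occurrence polynomials over
$\FF_p$ by Steenrod operations}, Algebr. Geom. Topol. \textbf{2} (2002),
563--590.

\bibitem[Ste63]{Steinberg}
R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J.
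\textbf{22} (1963), 33--56.

\bibitem[Woo98]{Wood}
R.~M.~W. Wood, \emph{Problems in the Steenrod algebra}, Bull. London Math.
Soc. \textbf{30} (1998), 449--517.

\bibitem[WW11]{WanWang}
J.~Wan and W.~Wang, \emph{The $\GL_n(q)$-module structure of the symmetric
algebra around the Steinberg module}, Adv. Math. \textbf{227} (2011),
1562--1584.

\end{thebibliography}

\end{document}
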